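\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\mean}[1]{\{#1\}_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vt}{\boldsymbol{\tau}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
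\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Steady viscous shallow water flows of large mass.\\
A short existence proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Axmann, Mucha and Pokorn\'y proved that the steady compressible Navier--Stokes system with viscosity equal to the density and with slip boundary conditions has a strong solution for a force of any size, once the total mass is large enough. We give a short proof of their theorem. With the logarithm of the density as an unknown, the solution is obtained from one application of Schauder's theorem, to a map which solves in turn an Oseen problem, a transport equation and a Neumann problem. No regularization, weak solutions, Bogovskii operator or contraction estimates are needed.

\bigskip

{\bf key words:} steady compressible Navier--Stokes system, shallow water equations, density dependent viscosity, large data, effective viscous flux, Schauder fixed point theorem.

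\section{Introduction and the main result}

We consider the steady flow of a compressible fluid in a bounded domain $\Omega\subset\R^3$,
\begin{gather}
\Div(\ro\vu)=0, \label{CE}\\
\Div(\ro\vu\otimes\vu)=\Div\bigl(2\ro\,\D(\vu)\bigr)-\nabla\ro^\gamma+\ro\vF. \label{ME}
\end{gather}
The unknowns are the density $\ro$ and the velocity $\vu$, the force $\vF$ is given, and $\D(\vu)=\frac12(\nabla\vu+\nabla^T\vu)$. The planar version of this system with $\gamma=2$ is the viscous shallow water model. On $\partial\Omega$ we impose the slip conditions
\begin{equation}
\vu\cdot\vn=0,\qquad 2\ro\,\vn\cdot\D(\vu)\vt+f\,\vu\cdot\vt=0, \label{BC}
\end{equation}
where $\vn$ is the outer unit normal, $\vt$ is an arbitrary tangent vector and $f\ge0$ is a constant. The mean density is a given number $m>0$:
\begin{equation}
\mean{\ro}:=\frac1{|\Omega|}\int_\Omega\ro\dd x=m. \label{mass}
\end{equation}

Axmann, Mucha and Pokorn\'y \cite{AMP} showed that this problem has a strong solution whenever $m$ is large compared with $\vF$. Their construction has four nested levels. A linear compressible system is solved by elliptic regularization and the Leray--Schauder theorem, and its weak solution is shown to be regular. Three linearizations are then removed, two by contraction arguments and the last by Schauder's theorem. Every level needs its own energy estimate and its own estimate of the density by the Bogovskii operator. Our aim is to replace all of this by one fixed point argument.

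\smallskip

The result to be proved is \cite[Theorem 1]{AMP}. We include the bounds obtained in its proof, and the endpoint $p=6$, which costs nothing.

\begin{thm}\label{main}
Let $\gamma>1$, $f\ge0$, $3<p\le6$ and $\vF\in L^p(\Omega)$, where $\Omega\subset\R^3$ is a smooth bounded domain without axial symmetry. There is $m_0$, depending only on $\Omega$, $p$, $\gamma$, $f$ and $\norm{\vF}{p}$, such that for each $m\ge m_0$ problem \eqref{CE}--\eqref{mass} has a strong solution $(\ro,\vu)\in W^{1,p}(\Omega)\times W^{2,p}(\Omega)$ with $\ro>0$. It satisfies, with $C$ independent of $m$,
\begin{equation}
\norm{\vu}{2,p}+m^{\gamma-2}\norm{\ro-m}{1,p}+m^{\gamma-1}\norm{\Div\vu}{p}\le C. \label{bound}
\end{equation}
\end{thm}

The smoothness we use is $\partial\Omega\in C^{2,1}$. The theorem in \cite{AMP} is also stated for smooth domains. Its introduction mentions the class $C^2$, but its proof, like ours, needs more than continuity of the curvatures, since they multiply boundary data in $W^{1-1/p,p}(\partial\Omega)$; see \cite{BS} on the role of boundary regularity under slip conditions.

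The ingredients of our proof are known. For small forces, the splitting into Stokes, transport and Laplace problems goes back to Padula \cite{Pa}, Valli \cite{Va} and Beir\~ao da Veiga \cite{BdV}; see also Heywood and Padula \cite{HP}. We use the form due to Novotn\'y and Padula \cite{NP}, based on the Helmholtz decomposition and the effective viscous flux. For large forces, small Mach number and Dirichlet conditions, Choe and Jin \cite{CJ} wrote the flow as a large incompressible part plus a small correction. The Oseen linearization with successive bounds, closed by a compactness argument, is found in their work and in that of Dou, Jiang, Jiang and Yang \cite{DJJY}. The result of \cite{AMP} was extended to heat-conducting fluids and to mixtures in \cite{AMP2,AP}.

What shortens the proof is the way these ideas are combined. In \cite{AMP} the decomposition serves to estimate solutions constructed by other means, while here it defines the fixed point map. This works because, under slip conditions, the potential part of the velocity acts on the solenoidal part only through its $W^{1,p}$ norm. That norm is small, so the $W^{2,p}$ norm need only be bounded.

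\smallskip

We also change the unknown. As the viscosity equals $\ro$, it is natural to divide the equations by $\ro$ and to work with $\log\ro$. For $q\in W^{1,p}(\Omega)$ put
\begin{equation}
\eps=\frac1{\gamma m^{\gamma-1}},\qquad \theta=\frac{e^{\eps q}}{\mean{e^{\eps q}}},\qquad \ro=m\theta. \label{ansatz}
\end{equation}
Then $\ro$ is positive and satisfies \eqref{mass}, whatever $q$ is. Moreover $\nabla\ro=\eps\ro\nabla q$ and $\nabla\ro^\gamma=\ro\,\theta^{\gamma-1}\nabla q$, so \eqref{CE}--\eqref{ME} is equivalent to
\begin{gather}
\Div\vu+\eps\,\vu\cdot\nabla q=0, \label{CEq}\\
\vu\cdot\nabla\vu-2\Div\D(\vu)+\nabla q=\vF+2\eps\,\D(\vu)\nabla q+(1-\theta^{\gamma-1})\nabla q. \label{MEq}
\end{gather}
Since $\gamma>1$, we have $\eps\to0$ as $m\to\infty$, and the formal limit is the incompressible Navier--Stokes system with pressure $q$.

\smallskip

The norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$ are written $\norm{\cdot}{p}$ and $\norm{\cdot}{k,p}$, with $\norm{g}{1,p}=\norm{g}{p}+\norm{\nabla g}{p}$. The hypotheses of Theorem \ref{main} are in force throughout. In particular $W^{1,p}(\Omega)$ is an algebra, and the embeddings $W^{1,p}(\Omega)\subset C(\Ob)$ and $W^{2,p}(\Omega)\subset C^1(\Ob)$ are compact. We extend $\vn$ to a $C^{1,1}$ field on $\Ob$ and set
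\begin{gather*}
X=\{\vu\in W^{2,p}(\Omega;\R^3):\ \vu\cdot\vn=0\text{ on }\partial\Omega\},\\
X_\sigma=\{\vv\in X:\ \Div\vv=0\},\qquad X_\nabla=\{\vw\in X:\ \curl\vw=\mathbf 0\}.
\end{gather*}

\section{A priori estimates}

Apart from textbook functional analysis, we quote three classical linear facts. Their constants depend only on $\Omega$ and $p$. The absence of axial symmetry is used only in the first two.

\begin{itemize}
\item[(K)] \emph{Korn's inequality} \cite[Lemma 3.3]{AR}. For $\vv\in X$ we have $\norm{\vv}{1,2}\le C\norm{\D(\vv)}{2}$.

\item[(S)] \emph{The Stokes problem} \cite[Theorem 4.1]{AR}. For vector fields $\vG\in L^p(\Omega)$ and $\vh\in W^{1,p}(\Omega)$ there is a unique pair $(\vv,P)\in X_\sigma\times W^{1,p}(\Omega)$ with $\mean{P}=0$ such that
\[
-\Delta\vv+\nabla P=\vG\ \text{ in }\Omega,\qquad 2\vn\cdot\D(\vv)\vt=\vh\cdot\vt\ \text{ on }\partial\Omega.
\]
It satisfies $\norm{\vv}{2,p}+\norm{P}{1,p}\le C(\norm{\vG}{p}+\norm{\vh}{1,p})$. We write $\vv=\cS(\vG,\vh)$.

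\item[(N)] \emph{The Neumann problem} \cite[Sections 2.4--2.5]{Gr}. For $g\in L^p(\Omega)$ the problem $\Delta\phi=g-\mean{g}$ in $\Omega$, $\nabla\phi\cdot\vn=0$ on $\partial\Omega$, has a solution $\phi\in W^{2,p}(\Omega)$, unique up to a constant. The linear operator $\cN g=\nabla\phi$ maps $W^{1,p}(\Omega)$ into $X_\nabla$, and
\[
\norm{\cN g}{1,p}\le C_N\norm{g}{p},\qquad \norm{\cN g}{2,p}\le C_N\norm{g}{1,p}.
\]
\end{itemize}

We first decompose the system. With a triple $(\vv,\vw,q)\in X_\sigma\times X_\nabla\times W^{1,p}(\Omega)$ we associate the velocity $\vu=\vv+\vw$, the functions $\theta$ and $\ro$ from \eqref{ansatz}, and the remainders
\begin{equation}
\begin{aligned}
\vR&=-\vv\cdot\nabla\vw-\vw\cdot\nabla\vu+2\eps\,\D(\vu)\nabla q+(1-\theta^{\gamma-1})\nabla q,\\
\vH&=2\sum_{j=1}^3w_j\nabla n_j-\frac{f}{m\theta}\,\vu.
\end{aligned}\label{RH}
\end{equation}
Note that $\vR$ contains no second derivatives of the velocity, and $\vH$ no derivatives of it at all.

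\begin{lem}\label{decomp}
Suppose that for some $P\in W^{1,p}(\Omega)$ the triple $(\vv,\vw,q)$ satisfies
\begin{gather}
-\Delta\vv+\vv\cdot\nabla\vv+\nabla P=\vF+\vR\ \text{ in }\Omega,\qquad
2\vn\cdot\D(\vv)\vt=\vH\cdot\vt\ \text{ on }\partial\Omega, \label{D1}\\
q+2\eps\,\vu\cdot\nabla q=P,\qquad \vw=\tfrac12\cN(q-P). \label{D2}
\end{gather}
Then $(\ro,\vu)$ solves \eqref{CE}--\eqref{mass}.
\end{lem}

\begin{proof}
By \eqref{D2} there is a constant $c$ with
\[
\Div\vu=\Div\vw=\tfrac12(q-P)+c=-\eps\,\vu\cdot\nabla q+c.
\]
This means $\Div(\ro\vu)=c\ro$, and integration over $\Omega$ gives $c=0$. Hence \eqref{CEq} holds, and $P=q-2\Div\vw$ is the effective viscous flux. Since $\Div\vv=0$ and $\nabla\vw$ is symmetric,
\[
-2\Div\D(\vu)+\nabla q=-\Delta\vv-2\nabla\Div\vw+\nabla q=-\Delta\vv+\nabla P.
\]
Together with $\vu\cdot\nabla\vu=\vv\cdot\nabla\vv+\vv\cdot\nabla\vw+\vw\cdot\nabla\vu$, this turns the equation in \eqref{D1} into \eqref{MEq}.

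On the boundary, differentiating $\vw\cdot\vn=0$ along $\vt$ and using again the symmetry of $\nabla\vw$, we get $\vn\cdot\D(\vw)\vt=\vn\cdot\partial_{\vt}\vw=-\vw\cdot\partial_{\vt}\vn$. Therefore
\[
2\vn\cdot\D(\vu)\vt=\vH\cdot\vt-2\vw\cdot\partial_{\vt}\vn=-\frac f\ro\,\vu\cdot\vt,
\]
which is \eqref{BC}.
\end{proof}

Next we estimate and solve the linear problems behind \eqref{D1} and \eqref{D2}. Large forces are admissible because the constant $C_0$ below does not depend on the drift $\va$.

\begin{lem}\label{oseen}
Let $\va\in X_\sigma$ with $\norm{\va}{1,2}\le E$, and let $\vG\in L^p(\Omega)$, $\vh\in W^{1,p}(\Omega)$. The problem
\begin{equation}
-\Delta\vv+\va\cdot\nabla\vv+\nabla P=\vG\ \text{ in }\Omega,\qquad 2\vn\cdot\D(\vv)\vt=\vh\cdot\vt\ \text{ on }\partial\Omega \label{Os}
\end{equation}
has a unique solution $(\vv,P)\in X_\sigma\times W^{1,p}(\Omega)$ with $\mean{P}=0$, and
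\[
\norm{\vv}{1,2}\le C_0\bigl(\norm{\vG}{p}+\norm{\vh}{1,p}\bigr),\qquad
\norm{\vv}{2,p}+\norm{P}{1,p}\le C_1(E)\bigl(\norm{\vG}{p}+\norm{\vh}{1,p}\bigr).
\]
Here $C_0$ depends only on $\Omega$ and $p$, and $C_1(E)$ only on $\Omega$, $p$ and $E$.
\end{lem}

\begin{proof}
Let $(\vv,P)$ be a solution. When \eqref{Os} is tested with $\vv$, the convective term and the pressure drop out:
\[
2\int_\Omega|\D(\vv)|^2\dd x=\int_\Omega\vG\cdot\vv\dd x+\int_{\partial\Omega}\vh\cdot\vv\dd S.
\]
The first estimate follows from (K) and the trace inequality. Since $p\le6$, we have $\norm{\va}{p}\le CE$, so (S) gives
\[
\norm{\vv}{2,p}+\norm{P}{1,p}\le C\bigl(\norm{\vG}{p}+\norm{\vh}{1,p}+E\norm{\nabla\vv}{\infty}\bigr).
\]
By the compactness of $W^{2,p}(\Omega)\subset C^1(\Ob)$ and Ehrling's lemma, $\norm{\nabla\vv}{\infty}\le\eta\norm{\vv}{2,p}+C_\eta\norm{\vv}{1,2}$ for every $\eta>0$. Choosing $CE\eta\le\frac12$, we obtain the second estimate from the first.

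Finally, \eqref{Os} is equivalent to the equation $\vv+\cS(\va\cdot\nabla\vv,\mathbf 0)=\cS(\vG,\vh)$ in $X_\sigma$. The operator on the left is a compact perturbation of the identity, and it is injective by the first estimate. By the Fredholm alternative it is bijective.
\end{proof}

The following lemma is standard, see \cite{No} for a general theory. In the form we need, the method of characteristics proves it directly.

\begin{lem}\label{transport}
Let $\vb\in X$ satisfy $|\nabla\vb|\le\frac14$ on $\Ob$, in the operator norm. For each $P\in W^{1,p}(\Omega)$ the equation $q+\vb\cdot\nabla q=P$ has a unique solution $q\in W^{1,p}(\Omega)$, and $\norm{q}{1,p}\le2\norm{P}{1,p}$.
\end{lem}

\begin{proof}
The field $-\vb$ is of class $C^1$ and tangent to $\partial\Omega$, so its flow $(\Phi_t)_{t\in\R}$ consists of $C^1$ diffeomorphisms of $\Ob$. Gronwall's inequality gives $|\nabla\Phi_t|\le e^{|t|/4}$. For $t\ge0$ the Jacobian of $\Phi_t^{-1}=\Phi_{-t}$ is thus at most $e^{3t/4}$, and a change of variables yields
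\[
\norm{P\circ\Phi_t}{1,p}\le e^{t/4}e^{3t/(4p)}\norm{P}{1,p}\le e^{t/2}\norm{P}{1,p}.
\]
If $P\in C^1(\Ob)$, the function
\[
q=\int_0^\infty e^{-t}\,P\circ\Phi_t\dd t
\]
therefore belongs to $C^1(\Ob)$ and satisfies $\norm{q}{1,p}\le2\norm{P}{1,p}$. Differentiating the identity $q\circ\Phi_s=e^s\int_s^\infty e^{-t}P\circ\Phi_t\dd t$ at $s=0$, we find $-\vb\cdot\nabla q=q-P$. The case of a general $P$ follows by linearity and density. If $q\in W^{1,p}(\Omega)$ solves the equation with $P=0$, testing with $q$ gives $\int_\Omega(1-\frac12\Div\vb)q^2\dd x=0$. As $|\Div\vb|\le\frac34$, this forces $q=0$.
\end{proof}

\section{Approximation}

We fix three constants, none of which depends on $m$:
\[
E=C_0\bigl(\norm{\vF}{p}+1\bigr),\qquad M=C_1(E)\bigl(\norm{\vF}{p}+1\bigr),\qquad B=(3+2C_N)M.
\]
The solution will be found in the set $K$ of all $(\vv,\vw,q)\in X_\sigma\times X_\nabla\times W^{1,p}(\Omega)$ such that
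\begin{equation}
\norm{\vv}{1,2}\le E,\qquad \norm{\vv}{2,p}+\norm{\vw}{2,p}+\norm{q}{1,p}\le B,\qquad \norm{\vw}{1,p}\le\sqrt\eps. \label{K}
\end{equation}
Given $(\vv,\vw,q)\in K$, form $\vu=\vv+\vw$ and the remainders \eqref{RH}. We linearize \eqref{D1}--\eqref{D2} as follows, and solve for $(\hat\vv,P)$ with $\mean{P}=0$, then for $\hat q$, and then for $\hat\vw$:
\begin{gather}
-\Delta\hat\vv+\vv\cdot\nabla\hat\vv+\nabla P=\vF+\vR\ \text{ in }\Omega,\qquad
2\vn\cdot\D(\hat\vv)\vt=\vH\cdot\vt\ \text{ on }\partial\Omega, \label{L1}\\
\hat q+2\eps\,\vu\cdot\nabla\hat q=P, \label{L2}\\
\hat\vw=\tfrac12\cN(\hat q-P). \label{L3}
\end{gather}
We set $\cT(\vv,\vw,q)=(\hat\vv,\hat\vw,\hat q)\in X_\sigma\times X_\nabla\times W^{1,p}(\Omega)$.

\begin{prop}\label{invariant}
There is $m_0=m_0(\Omega,p,\gamma,f,\norm{\vF}{p})$ such that for $m\ge m_0$ the map $\cT$ is well defined on $K$ and $\cT(K)\subset K$.
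\end{prop}

\begin{proof}
Let $m\ge1$, so that $\eps\le1$, and let $C$ denote constants depending only on $\Omega$, $p$, $\gamma$ and $B$. From $|\log\theta|\le2\eps\norm{q}{\infty}$ and $\nabla\theta=\eps\theta\nabla q$ we get
\begin{equation}
\norm{\theta^s-1}{1,p}\le C\eps\qquad\text{for }s\in\{1,-1,\gamma-1\}. \label{theta}
\end{equation}
The first two terms of $\vR$ are bounded in $L^p(\Omega)$ by $(\norm{\vv}{\infty}+\norm{\nabla\vu}{\infty})\norm{\vw}{1,p}$, and the other two by $C\eps$. Hence
\[
\norm{\vR}{p}+\norm{\vH}{1,p}\le C\Bigl(\norm{\vw}{1,p}+\eps+\frac fm\Bigr)\le C\Bigl(\sqrt\eps+\frac fm\Bigr),\qquad
\norm{2\eps\nabla\vu}{\infty}\le C\eps.
\]
For large $m$ the first quantity is at most $1$ and the second at most $\frac14$. Then Lemma \ref{oseen}, Lemma \ref{transport} and (N) solve \eqref{L1}, \eqref{L2} and \eqref{L3} uniquely, with
\begin{equation}
\norm{\hat\vv}{1,2}\le E,\qquad \norm{\hat\vv}{2,p}+\norm{P}{1,p}\le M,\qquad
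\norm{\hat q}{1,p}\le2M,\qquad \norm{\hat\vw}{2,p}\le\tfrac32C_NM. \label{hat}
\end{equation}
This gives the first two conditions in \eqref{K}. For the third, \eqref{L2} allows us to rewrite \eqref{L3} as $\hat\vw=-\eps\,\cN(\vu\cdot\nabla\hat q)$. Thus, for large $m$,
\[
\norm{\hat\vw}{1,p}\le C_N\,\eps\,\norm{\vu}{\infty}\norm{\nabla\hat q}{p}\le C\eps\le\sqrt\eps. \qedhere
\]
\end{proof}

\subsubsection*{Elimination of the linearization}

Fix $m\ge m_0$. We regard $K$ as a subset of the Banach space $Y=C^1(\Ob;\R^3)\times C^1(\Ob;\R^3)\times C(\Ob)$. It is convex and contains zero.

\begin{prop}\label{continuous}
The set $K$ is compact in $Y$, and $\cT\colon K\to K$ is continuous in the norm of $Y$.
\end{prop}

\begin{proof}
Every sequence in $K$ has a subsequence which converges weakly in $X_\sigma\times X_\nabla\times W^{1,p}(\Omega)$, hence strongly in $Y$. Weak limits preserve \eqref{K}, so $K$ is compact.

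Let $(\vv_k,\vw_k,q_k)\in K$ converge to $(\vv,\vw,q)$ in $Y$. Then $\nabla q_k\rightharpoonup\nabla q$ in $L^p(\Omega)$, while every other factor in \eqref{RH} converges uniformly. So $\vR_k\rightharpoonup\vR$ in $L^p(\Omega)$ and $\vH_k\to\vH$ in $C(\Ob)$. By \eqref{hat}, any subsequence of the corresponding solutions $(\hat\vv_k,\hat\vw_k,\hat q_k,P_k)$ has a further subsequence which converges weakly in $X_\sigma\times X_\nabla\times W^{1,p}(\Omega)^2$ and strongly in $Y\times C(\Ob)$. Since the coefficients $\vv_k$ and $\vu_k$ converge uniformly, the limit solves \eqref{L1}--\eqref{L3} with the data $(\vv,\vw,q)$, and $\mean{P}=0$. By uniqueness its first three components are $\cT(\vv,\vw,q)$. Hence the whole sequence $\cT(\vv_k,\vw_k,q_k)$ converges to $\cT(\vv,\vw,q)$ in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{invariant} and \ref{continuous} and Schauder's theorem, $\cT$ has a fixed point $(\vv,\vw,q)\in K$. For it, \eqref{L1}--\eqref{L3} is exactly \eqref{D1}--\eqref{D2}. By Lemma \ref{decomp}, $\ro=m\theta\in W^{1,p}(\Omega)$ and $\vu=\vv+\vw\in W^{2,p}(\Omega)$ solve \eqref{CE}--\eqref{mass}, and $\ro>0$. Finally, $\norm{\vu}{2,p}\le B$ by \eqref{K}, $\norm{\ro-m}{1,p}\le Cm\eps$ by \eqref{theta}, and $\norm{\Div\vu}{p}\le C\eps$ by \eqref{CEq}. Since $\eps=m^{1-\gamma}/\gamma$, this is \eqref{bound}.
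\end{proof}

\end{document}
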